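# A short proof of the logarithmic spectral projection estimates in nonpositive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Blair–Huang–Sogge estimate for spectral projections at the critical exponent on compact manifolds of nonpositive curvature. The proof yields the sharp form found later by Huang and Sogge. It uses no bilinear restriction theory and no microlocal decomposition, and it is the same in all dimensions. The main new ingredient is a weighted $L^2$ inequality, which holds because a parallelepiped inscribed in a sphere is rectangular.

## 1. Introduction

Let $(M,g)$ be a compact Riemannian manifold without boundary, of dimension $n\ge2$. We may assume that $M$ is connected. Put
$$P=\sqrt{-\Delta},\qquad q_c=\frac{2(n+1)}{n-1},\qquad \delta(q)=\frac{n-1}2\Big(\frac12-\frac1q\Big),$$
so that $\delta(q_c)=1/q_c$. Sogge [S88] proved that
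$$\|\mathbf 1_{[\tau,\tau+1)}(P)\|_{2\to q}\lesssim(1+\tau)^{\delta(q)},\qquad \tau\ge0,\quad 2\le q\le q_c. \tag{1}$$

### Known results

In nonpositive curvature one gains by shrinking the window at frequency $\lambda$ to width $1/\log\lambda$. For $q>q_c$ this is due to Bérard [B] and Hassell–Tacy [HT]. At $q_c$, Sogge [S17] gained a power of $\log\log\lambda$, and Blair–Sogge [BS19] gained a power of $\log\lambda$. The main theorem of Blair–Huang–Sogge [BHS] is
$$\|\rho(T(\lambda-P))\|_{2\to q_c}\lesssim\lambda^{1/q_c}(\log\lambda)^{-\frac2{(n+1)q_c}},\qquad T=c_0\log\lambda. \tag{2}$$
Here $\lambda$ is large, $c_0=c_0(M,g)$ is small, and $\rho$ is a Schwartz function with $\hat\rho$ supported in $(-1,1)$.

Huang and Sogge [HS] improved the exponent of $\log\lambda$ to $-1/q_c$, which is sharp on flat manifolds, and to $-1/2$ in negative curvature. Zhang [Z] recently extended these two bounds to manifolds without conjugate points and to Anosov geodesic flows, respectively.

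The proofs in [BS19, BHS, HS, Z] are the only ones I know that gain a power of $\log\lambda$ at $q_c$. All of them decompose the function with pseudodifferential cutoffs adapted to the geodesic flow and prove long-time bounds for the pieces. They then recombine the pieces using Lee's bilinear oscillatory integral theorem [L], a variable coefficient version of the bilinear restriction theorems of Wolff and Tao.

### What is new

We give a new proof of the following theorem.

**Theorem.** *Suppose that $M$ has nonpositive sectional curvature. There is $c_0=c_0(M,g)>0$ with the following property. If $\rho\in\mathcal S(\mathbb R)$, $\operatorname{supp}\hat\rho\subset[-1,1]$, $2<q\le q_c$ and $1\le T\le c_0\log\lambda$, then*
$$\|\rho(T(\lambda-P))\|_{2\to q}\le C\,(\lambda/T)^{\delta(q)}.$$
*If the curvature is negative, the right side can be replaced by $C\lambda^{\delta(q)}T^{-1/2}$. The constant $C$ depends only on $(M,g)$, $\rho$ and $q$.*

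The case $q=q_c$ contains (2), since $2/(n+1)<1$. The estimates themselves are those of [HS, Theorem 1.1]. We do not treat the wider classes of manifolds in [Z].

Our proof needs no bilinear estimate, Whitney decomposition, pseudodifferential cutoff, Egorov theorem or height splitting, and no separate argument for $n=2$. Its inputs are (1), the Hadamard parametrix, comparison geometry and Marcinkiewicz interpolation. The first three are also inputs to the earlier proofs.

### The idea

Near a point $x$, a wave is a superposition of plane waves that arrive from the lifts of the source in the universal cover. We show that, for $x$ outside a few small balls, all heavily weighted directions come from a single tube of radius one (Lemma 4). This tube contains few lifts, so its contribution can be bounded by taking absolute values. The remaining plane waves have diffuse directions. An approximate solution of the Helmholtz equation has little $L^2$ mass where such a superposition is large (Lemma 2).

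Several ingredients have precedents:

- Counting lifts in a tube goes back to [SZ, BS18].
- Removing heavy balls is a form of Wolff's two-ends reduction [W], and isolating one tube resembles the broad–narrow method [BG].
- Additive structure was used to go beyond the Stein–Tomas exponent over finite fields in [MT].
- The repeated Cauchy–Schwarz inequality in Lemma 2 is the decoupling trick of [CTV]. Fox, Kwan and Spink [FKS] used the absence of $(n+1)$-fold sumsets in sets in convex position to prove Littlewood–Offord bounds.

### Standard facts

Let $\pi:X\to M$ be the universal cover, and let $d$ denote distance. All balls are closed, and all geodesics are complete.

**Comparison geometry** (Cartan–Hadamard and Rauch; see [C]). Each map $\exp_x:T_xX\to X$ is a diffeomorphism, and
$$|\xi-\xi'|\le d(\exp_x\xi,\exp_x\xi')\le e^{Cr}|\xi-\xi'|\qquad\text{if }|\xi|,|\xi'|\le r. \tag{3}$$
A ball of radius $r\ge1$ contains at most $e^{Cr}$ lifts of any point of $M$. The function $d=d(\cdot,y)$ satisfies $\nabla^2(d^2/2)\ge g$, and $|\nabla^2d|\le C$ where $d\ge1/4$.

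The Jacobian $\Theta(x,y)$ of $\exp_x$ at $\exp_x^{-1}y$ satisfies $\Theta(x,y)\gtrsim e^{4\varepsilon d(x,y)}$. Here $\varepsilon=0$ in general, and we can take $\varepsilon>0$ if the curvature is negative.

**The Hadamard parametrix** ([B]; see also [S14, §§2.4, 3.6] and [K]). Let $\chi_+^\alpha(t)=t_+^\alpha/\Gamma(\alpha+1)$, continued analytically in $\alpha$, and write $d=d(x,y)$. For $t>0$ the kernel of $\cos(t\sqrt{-\Delta_X})$ vanishes when $d>t$. For a sufficiently large fixed $L$, it equals
$$\sum_{j=0}^LA_j(x,y)\,t\,\chi_+^{\,j-\frac{n+1}2}(t^2-d^2)+O(e^{Ct}), \tag{4}$$
where $A_0=c_n\Theta^{-1/2}$ and $|A_j|+|\nabla_xA_0|\lesssim e^{Cd}$.

## 2. Reduction to one dyadic time interval

Let $\mu\ge1$. Let $b$ be a smooth function supported in $[\mu/2,2\mu]$, with $|b^{(j)}|\le C_j$ for all $j$. Implicit constants may depend on the $C_j$. Set
$$K=\int b(t)e^{i\lambda t}\cos(tP)\,dt,\qquad \Lambda=\lambda^{\frac{n-1}2},\qquad h=\mu^{-\frac{n-1}2}e^{-\varepsilon\mu},\qquad p=2n+4.$$
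Integration by parts shows that $K=F(P)$, where
$$|F(\tau)|\lesssim_j\mu\,(1+|\tau-\lambda|)^{-j}\qquad(\tau\ge0,\ j\ge0). \tag{5}$$

**Proposition.** *There is $c=c(M,g)>0$ such that, for $1\le\mu\le c\log\lambda$ and $f\in L^2(M)$,*
$$\|Kf\|_p^p\lesssim\mu^p(\Lambda h)^{p-2}\,\|f\|_1^{p-2}\,\|f\|_2^2 .$$

*Proof of the Theorem, assuming the Proposition.* For a measurable set $E$, the Proposition gives
$$\|K\mathbf 1_E\|_p\lesssim\mu(\Lambda h)^{1-2/p}|E|^{1/p'}.$$
Also $\|K\|_{2\to2}\lesssim\mu$ by (5). We have $2<q\le6<p$ and $q'\le q$. The Marcinkiewicz theorem for restricted weak type operators [G, Theorem 1.4.19] therefore gives, with $\delta=\delta(q)$,
$$\|K\|_{q'\to q}\lesssim\mu(\Lambda h)^{1-2/q}=\lambda^{2\delta}\mu^{1-2\delta}e^{-\varepsilon(1-2/q)\mu}. \tag{6}$$

Let $\Psi(\tau)=|\rho(\tau)|^2+|\rho(-\tau)|^2$. Then $\hat\Psi$ is real, even and supported in $[-2,2]$. Put
$$S=\Psi(T(\lambda-P))+\Psi(T(\lambda+P))=\frac1{\pi T}\int\hat\Psi(t/T)e^{i\lambda t}\cos(tP)\,dt.$$
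Since $\|\rho(T(\lambda-P))^*f\|_2^2\le\langle Sf,f\rangle$, we have $\|\rho(T(\lambda-P))\|_{2\to q}^2\le\|S\|_{q'\to q}$.

A dyadic partition of unity in $|t|$ gives
$$\pi TS=K_0+\sum_{\mu=1,2,4,\dots;\ \mu\le4T}(K_\mu+K_\mu^*).$$
Here $K_0$ comes from $|t|\le1$, and each $K_\mu$ is an operator $K$ as above, with uniform constants $C_j$. The multiplier of $K_0$ satisfies (5) with $\mu=1$. Summing (1) and its dual over unit windows gives $\|K_0\|_{q'\to q}\lesssim\lambda^{2\delta}$. With $c_0=c/4$, estimate (6) now yields
$$\|S\|_{q'\to q}\lesssim\frac{\lambda^{2\delta}}T\Big(1+\sum_{\mu\le4T}\mu^{1-2\delta}e^{-\varepsilon(1-2/q)\mu}\Big).$$
Because $2\delta\le\frac{n-1}{n+1}<1$, the dyadic sum is $O(T^{1-2\delta})$. If $\varepsilon>0$, it is $O(1)$. ∎

The rest of the paper proves the Proposition. After dividing $b$ by a constant, we may assume that $|b|,|b'|\le1$. We may also assume that $\lambda$ is large, since $\log\lambda\ge1/c$.

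## 3. Standard bounds for $K$

### The kernel

Fix $o\in X$, let $D=\operatorname{diam}M$, and put $\Omega=B(o,2\mu+D+1)$. Throughout, we write
$$N=e^{C_0\mu}.$$
The constant $C_0=C_0(M,g)$ is chosen so large that $N$ dominates the finitely many factors of size $e^{C\mu}$ that occur below. In particular $N\ge4$, $N\ge1/h$, and $\Omega$ contains at most $N$ lifts of any point of $M$.

Every point of $M$ has a lift in $B(o,D)$. Lifting the wave equation to $X$ gives, for $x\in B(o,D+1)$,
$$Kf(\pi x)=\int_\Omega k(x,y)f(\pi y)\,dy,$$
where $k$ is the kernel of $\int b(t)e^{i\lambda t}\cos(t\sqrt{-\Delta_X})\,dt$. This kernel vanishes for $d>2\mu$.

On the support of $b$ we have $\chi_+^\alpha(t^2-d^2)=(t+d)^\alpha\chi_+^\alpha(t-d)$. The Fourier transform of $\chi_+^\alpha$ is a constant multiple of $(\tau-i0)^{-\alpha-1}$. Hence, for $d\le2\mu$,
$$\int b(t)e^{i\lambda t}\,t\,\chi_+^\alpha(t^2-d^2)\,dt=c_\alpha\lambda^{-\alpha-1}\big(d^{\alpha+1}b(d)e^{i\lambda d}+O(\mu^C/\lambda)\big).$$
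Applying this to each term of (4), we obtain
$$k(x,y)=\Lambda\big(a(x,y)e^{i\lambda d(x,y)}+O(N\lambda^{-1/2})\big), \tag{7}$$
where $a=c_n'\,\Theta^{-1/2}d^{-\frac{n-1}2}b(d)$. The amplitude $a$ is supported where $\mu/2\le d\le2\mu$, and
$$|a|\lesssim h,\qquad |a|+|\nabla_xa|\le N. \tag{8}$$
In particular,
$$\|Kf\|_\infty\lesssim\Lambda N^2\|f\|_1. \tag{9}$$

### Bounds in $L^2$

For $u\in C^\infty(M)$, define the density
$$e(u)=|u|^2+\lambda^{-2}|\nabla u|^2+\lambda^{-4}|\nabla^2u|^2+\lambda^{-2}|(\Delta+\lambda^2)u|^2.$$
By (5), the spectral theorem and the elliptic bound $\|\nabla^2u\|_2\lesssim\|\Delta u\|_2+\|u\|_2$,
$$\int_Me(Kf)+\int_Me(K^*f)\lesssim\mu^2\|f\|_2^2. \tag{10}$$

The next estimate is well known (compare [S16, §4]). For completeness we prove it with the Rellich–Morawetz multiplier.

**Lemma 1.** *If $s\ge\lambda^{-1/2}$ and $s$ is small in terms of $(M,g)$, then $\int_{B(x_0,s)}|u|^2\lesssim s\int_Me(u)$ for all $x_0\in M$.*

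*Proof.* We may assume that $u$ is real. Put $I=\int_Me(u)$. Let $\varphi$ be $(s^2+d(x_0,\cdot)^2)^{1/2}$ multiplied by a fixed radial cutoff, which equals one near $x_0$ and is supported within the injectivity radius. Then $|\nabla^j\varphi|\lesssim s^{1-j}$ for $1\le j\le4$. Also $\nabla^2(d^2/2)\ge g$ implies
$$\nabla^2\varphi\ge\big((Cs)^{-1}\mathbf 1_{B(x_0,2s)}-C\big)g.$$
Integration by parts gives
$$2\int\nabla^2\varphi(\nabla u,\nabla u)=\frac12\int u^2\Delta^2\varphi-\int(\Delta u+\lambda^2u)(2\nabla\varphi\cdot\nabla u+u\Delta\varphi)=O(\lambda^2I).$$
Thus $\int_{B(x_0,2s)}|\nabla u|^2\lesssim s\lambda^2I$. Now let $\psi\ge0$ be a standard cutoff supported in $B(x_0,2s)$ and equal to one on $B(x_0,s)$. Then
$$\lambda^2\int\psi u^2=\int\psi|\nabla u|^2+\int\psi u(\Delta u+\lambda^2u)-\frac12\int u^2\Delta\psi\lesssim(s\lambda^2+\lambda+s^{-2})I\lesssim s\lambda^2I.\qquad∎$$

Suppose that $Y\subset M$ is covered by $J$ balls of such a radius $s$. Then Lemma 1, (10) and duality give
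$$\|\mathbf 1_YK\|_{2\to2}^2+\|K\mathbf 1_Y\|_{2\to2}^2\lesssim\mu^2Js. \tag{11}$$

## 4. Plane waves with diffuse directions

Put $\eta=2^{-n-1}$.

**Lemma 2.** *Let $m$ be a complex measure on $\mathbb R^n$ of total variation at most $1$. Suppose that $|m|(B)\le\kappa$ for every ball $B$ of radius $\theta$. Let $W(z)=\int e^{iz\cdot\omega}\,dm(\omega)$. Then, for all $U\in C_c^\infty(\mathbb R^n)$,*
$$\int|W|^{2n+2}|U|^2\,dz\le C_n\Big(\kappa^\eta\|U\|_2^2+\theta^{-4}\|(\Delta_z+1)U\|_2^2\Big).$$

*Proof.* Let $\mathcal A=\{\xi:\,||\xi|^2-1|\le\theta^2/(2n)\}$, and let $\sigma$ be the convolution of $n+1$ copies of $|m|$. We claim that
$$\sigma(\zeta-\mathcal A)\le\big((n+1)\kappa\big)^\eta\qquad\text{for all }\zeta\in\mathbb R^n. \tag{12}$$

The left side equals $\int\mathbf 1_{\mathcal A}(\zeta-\omega_0-\dots-\omega_n)\prod_id|m|(\omega_i)$. We apply the Cauchy–Schwarz inequality $n+1$ times, doubling one variable each time. Since $|m|$ has mass at most one, this gives
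$$\sigma(\zeta-\mathcal A)^{2^{n+1}}\le\int\prod_{\iota\in\{0,1\}^{n+1}}\mathbf 1_{\mathcal A}\big(\zeta-\omega_0^{\iota_0}-\dots-\omega_n^{\iota_n}\big)\ \prod_{i=0}^nd|m|(\omega_i^0)\,d|m|(\omega_i^1).$$
Where the integrand is nonzero, $\mathcal A$ contains all vertices of a parallelepiped with edges $v_i=\omega_i^0-\omega_i^1$ and base vertex $\xi=\zeta-\sum_i\omega_i^0$. For $i\ne j$, the identity
$$2\,v_i\cdot v_j=|\xi+v_i+v_j|^2-|\xi+v_i|^2-|\xi+v_j|^2+|\xi|^2$$
then shows that $|v_i\cdot v_j|\le\theta^2/n$.

The $n+1$ vectors $v_i\in\mathbb R^n$ are linearly dependent. Dividing a linear relation by its largest coefficient, we find an index $i$ with $v_i=\sum_{j\ne i}c_jv_j$ and $|c_j|\le1$. Taking the inner product with $v_i$ gives $|v_i|\le\theta$. For each fixed $i$, the set where $|\omega_i^0-\omega_i^1|\le\theta$ has measure at most $\kappa$. This proves (12).

Now write $U=U_1+U_2$, where $\hat U_1=\mathbf 1_{\mathcal A}\hat U$. Since $|W|\le1$, Plancherel's theorem gives
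$$\|W^{n+1}U_2\|_2\le\|U_2\|_2\le2n\theta^{-2}\|(\Delta_z+1)U\|_2.$$
For $U_1$, the Cauchy–Schwarz inequality gives
$$\big|\widehat{W^{n+1}U_1}(\zeta)\big|^2\le\big(\sigma*|\hat U_1|\big)(\zeta)^2\le\sigma(\zeta-\mathcal A)\,\big(\sigma*|\hat U_1|^2\big)(\zeta).$$
Integrating in $\zeta$ and using (12), we get $\|W^{n+1}U_1\|_2^2\lesssim\kappa^\eta\|U\|_2^2$. ∎

## 5. Most points see only one heavy tube

For a geodesic $\gamma\subset X$, write $\gamma[w]=\{y\in\Omega:\,d(y,\gamma)\le w\}$. Geodesics in $X$ are minimizing, so $\gamma[1]$ is covered by $O(\mu)$ balls of radius $2$. Hence
$$\int_{\gamma[1]}|f(\pi y)|\,dy\lesssim\mu\|f\|_1. \tag{13}$$

**Lemma 3.** *Let $0<4w\le s\le1$. If $\gamma[w]\cap\gamma'[w]$ has diameter greater than $s$, then $\gamma'[w]\subset\gamma[Nw/s]$.*

*Proof.* There are $x,y\in\gamma$ and $x',y'\in\gamma'$ with $d(x,x')\le2w$, $d(y,y')\le2w$ and $\ell:=d(x',y')\ge s/2$. In particular $d(x',y)\le3\ell$ and $d(x,y)\le3\ell$. Parametrize the geodesic through two points by
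$$G_t(x,y)=\exp_x(t\exp_x^{-1}y)=\exp_y\big((1-t)\exp_y^{-1}x\big),\qquad t\in\mathbb R.$$
Every point of $\gamma'[w]$ is within $w$ of some $G_t(x',y')$ with $(1+|t|)\ell\lesssim\mu$. We replace $y'$ by $y$ using the first formula, and then $x'$ by $x$ using the second. All tangent vectors involved have length $O(\mu)$. By (3), each replacement therefore moves the point by at most $2we^{C\mu}(1+|t|)\lesssim\mu e^{C\mu}w/s$. The resulting point $G_t(x,y)$ lies on $\gamma$. ∎

**Lemma 4.** *Let $0<\kappa\le1/N$ and $s=\kappa^5$. Let $\nu$ be a positive measure on $\Omega$ such that $\nu(\Omega)\le\kappa^{-1}$ and $\nu(B)\le\kappa^3$ for every ball $B$ of radius $s$. Then there is a set $Z$, covered by at most $\kappa^{-4}$ balls of radius $s$, with the following property. For each $x\in\Omega\setminus Z$ there is a geodesic $\gamma_x$ such that*
$$\nu\big(\gamma[\kappa^{12}]\setminus\gamma_x[1]\big)\le2\kappa\qquad\text{for every geodesic }\gamma\text{ through }x. \tag{14}$$

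*Proof.* Choose geodesics $\gamma_1,\gamma_2,\dots$ for as long as possible, subject to
$$\nu\Big(\gamma_j[\kappa^{12}]\setminus\bigcup_{i<j}\gamma_i[\kappa^{12}]\Big)>\kappa.$$
The process stops after $J\le\kappa^{-2}$ steps. Let $Z$ be the union of those sets $\gamma_i[\kappa^6]\cap\gamma_j[\kappa^6]$, $1\le i,j\le J$, whose diameter is at most $s$. Then $Z$ is covered by $J^2\le\kappa^{-4}$ balls of radius $s$.

Let $x\in\Omega\setminus Z$. If $x\in\gamma_i[\kappa^6]$ for some $i$, fix one such $i$ and put $\gamma_x=\gamma_i$. Otherwise choose $\gamma_x$ arbitrarily. Let $\gamma$ be a geodesic through $x$.

Suppose first that $\gamma[\kappa^{12}]\cap\gamma_j[\kappa^{12}]$ has diameter at most $s$ for every $j$. Since the process has stopped, $\nu(\gamma[\kappa^{12}])\le\kappa+J\kappa^3\le2\kappa$.

Otherwise, Lemma 3 gives $x\in\gamma[\kappa^{12}]\subset\gamma_j[\kappa^6]$ for some $j$. Thus $\gamma_x=\gamma_i$ as above, and $x\in\gamma_i[\kappa^6]\cap\gamma_j[\kappa^6]$. Since $x\notin Z$, this intersection has diameter greater than $s$. A second use of Lemma 3 gives $\gamma_j[\kappa^6]\subset\gamma_i[1]$. So the set in (14) is empty. ∎

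## 6. Proof of the Proposition

Normalize $\|f\|_1=1$, and set
$$\kappa=\lambda^{-1/200},\qquad s=\kappa^5,\qquad\theta=\kappa^{13},\qquad R=\lambda^{1/4},\qquad r=R/\lambda.$$
Since $N\le\lambda^{cC_0}$, we can choose $c$ so small that $N^{3(p-2)}\le\kappa^{-\eta}$. Recalling that $h\ge1/N$, we then have
$$\kappa\le1/N,\qquad N^2\lambda^{-1/2}\le h,\qquad N^{2(p-2)}\kappa^\eta\le h^{p-2}. \tag{15}$$

**Step 1: discard a few small balls.** Choose balls $B_1,B_2,\ldots\subset M$ of radius $s$ for as long as possible, subject to $\int_{B_j\setminus\bigcup_{i<j}B_i}|f|>\kappa^3$. There are at most $\kappa^{-3}$ of them. Let $Y$ be their union, and put
$$f_0=\mathbf 1_{M\setminus Y}f,\qquad u=Kf_0.$$
Then $\int_B|f_0|\le\kappa^3$ for every ball $B\subset M$ of radius $s$. Since $s$ is smaller than the injectivity radius and $N\le\kappa^{-1}$, the measure $d\nu=|f_0(\pi y)|\,dy$ on $\Omega$ satisfies the hypotheses of Lemma 4. Let $Z$ be the set given by that lemma.

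Each of $Y$ and $\pi(Z)$ is covered by at most $\kappa^{-4}$ balls of radius $\kappa^5$. By (9), (11) and (15),
$$\|K(\mathbf 1_Yf)\|_p^p+\int_{\pi(Z)}|u|^p\lesssim(\Lambda N^2)^{p-2}\mu^2\kappa\,\|f\|_2^2\le\mu^p(\Lambda h)^{p-2}\|f\|_2^2. \tag{16}$$
It remains to estimate $u$ on $M\setminus\pi(Z)$.

**Step 2: expand in plane waves.** Fix a point of $M\setminus\pi(Z)$ and a lift $x\in B(o,D)$ of it. Then $x\in\Omega\setminus Z$. Identify $T_xX$ isometrically with $\mathbb R^n$, and put
$$x_z=\exp_x(z/\lambda),\qquad V(z)=u(\pi x_z),\qquad\omega(y)=\nabla_xd(x,y)\in S^{n-1}.$$
Let $|z|\le R$. When $d(x,y)\ge1/2$, Taylor's formula gives
$$\lambda d(x_z,y)=\lambda d(x,y)+z\cdot\omega(y)+O(\lambda^{-1/2}).$$
By (8), $a(x_z,y)=a(x,y)+O(Nr)$. Hence (7) gives, for all $y\in\Omega$,
$$k(x_z,y)=\Lambda\big(a(x,y)e^{i\lambda d(x,y)}e^{iz\cdot\omega(y)}+O(N\lambda^{-1/2})\big).$$

We integrate this against $f_0(\pi y)$ over $\Omega$. The error term contributes $O(\Lambda N^2\lambda^{-1/2})=O(\Lambda h)$. By (8) and (13), the main term contributes $O(\Lambda\mu h)$ on the tube $\gamma_x[1]$. Therefore
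$$|V(z)|\lesssim\Lambda\mu h+\Lambda N^2|W(z)|\qquad(|z|\le R), \tag{17}$$
where $W(z)=\int e^{iz\cdot\omega}\,dm(\omega)$, and $m$ is the push-forward under $y\mapsto\omega(y)$ of
$$N^{-2}\,\mathbf 1_{\Omega\setminus\gamma_x[1]}(y)\,a(x,y)e^{i\lambda d(x,y)}f_0(\pi y)\,dy.$$

We check the hypotheses of Lemma 2. The total variation of $m$ is at most $N^{-1}\nu(\Omega)\le1$. Suppose that $y,y'\in\Omega\setminus\{x\}$ and $|\omega(y)-\omega(y')|\le2\theta$. By (3), the point $y=\exp_x(-d(x,y)\omega(y))$ is within $N\theta\le\kappa^{12}$ of the geodesic through $x$ and $y'$. So the preimage under $\omega$ of a ball $B$ of radius $\theta$ lies in $\gamma[\kappa^{12}]$ for some geodesic $\gamma$ through $x$. By (14), $|m|(B)\le2\kappa/N\le\kappa$.

**Step 3: apply Lemma 2.** Fix $\psi\in C_c^\infty(\mathbb R^n)$ supported in $\{|z|\le2\}$ and equal to one on $\{|z|\le1\}$. Let $U(z)=\psi(z/R)V(z)$.

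In normal coordinates on $B(\pi x,2r)$, the coefficients of $\Delta$ differ from the Euclidean ones by $O(r)$, and $r\le1/R$. Each derivative that falls on $\psi(z/R)$ gives a factor $1/R$. By the definition of $e(u)$, it follows that
$$|U(z)|^2+R^2|(\Delta_z+1)U(z)|^2\lesssim e(u)(\pi x_z)\qquad(|z|\le2R).$$
Since $p-2=2n+2$ and $\theta^{-4}R^{-2}=\kappa^{48}\le\kappa^\eta$, Lemma 2 gives
$$\int|W|^{p-2}|U|^2\,dz\lesssim\kappa^\eta\int_{|z|\le2R}e(u)(\pi x_z)\,dz.$$
On $\{|z|\le R\}$ we have $|V|^p=|V|^{p-2}|U|^2$. Using (17) for the first factor, we get
$$\int_{|z|\le R}|V|^p\,dz\lesssim\Lambda^{p-2}\big((\mu h)^{p-2}+N^{2(p-2)}\kappa^\eta\big)\int_{|z|\le2R}e(u)(\pi x_z)\,dz.$$
By (15) and a change of variables,
$$\int_{B(\pi x,r)}|u|^p\lesssim(\Lambda\mu h)^{p-2}\int_{B(\pi x,2r)}e(u). \tag{18}$$

**Step 4: sum over balls.** Let $\pi x$ run over a maximal $r$-separated subset of $M\setminus\pi(Z)$. The balls $B(\pi x,r)$ cover $M\setminus\pi(Z)$, and their doubles have bounded overlap. By (18) and (10),
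$$\int_{M\setminus\pi(Z)}|u|^p\lesssim(\Lambda\mu h)^{p-2}\int_Me(u)\lesssim\mu^p(\Lambda h)^{p-2}\|f\|_2^2.$$
Since $Kf=u+K(\mathbf 1_Yf)$, this estimate and (16) prove the Proposition, and hence the Theorem. ∎

## References

[B] P. Bérard, *On the wave equation on a compact Riemannian manifold without conjugate points*, Math. Z. 155 (1977).

[BG] J. Bourgain and L. Guth, *Bounds on oscillatory integral operators based on multilinear estimates*, Geom. Funct. Anal. 21 (2011).

[BHS] M. D. Blair, X. Huang and C. D. Sogge, *Improved spectral projection estimates*, arXiv:2211.17266.

[BS18] M. D. Blair and C. D. Sogge, *Concerning Toponogov's theorem and logarithmic improvement of estimates of eigenfunctions*, J. Differential Geom. 109 (2018).

[BS19] M. D. Blair and C. D. Sogge, *Logarithmic improvements in $L^p$ bounds for eigenfunctions at the critical exponent in the presence of nonpositive curvature*, Invent. Math. 217 (2019).

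[C] I. Chavel, *Riemannian Geometry: A Modern Introduction*, 2nd ed., Cambridge University Press, 2006.

[CTV] K. Costello, T. Tao and V. Vu, *Random symmetric matrices are almost surely nonsingular*, Duke Math. J. 135 (2006).

[FKS] J. Fox, M. Kwan and H. Spink, *Geometric and o-minimal Littlewood–Offord problems*, arXiv:2106.04894.

[G] L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.

[HS] X. Huang and C. D. Sogge, *Curvature and sharp growth rates of log-quasimodes on compact manifolds*, Invent. Math. 239 (2025); arXiv:2404.13734.

[HT] A. Hassell and M. Tacy, *Improvement of eigenfunction estimates on manifolds of nonpositive curvature*, Forum Math. 27 (2015).

[K] B. Keeler, *A logarithmic improvement in the two-point Weyl law for manifolds without conjugate points*, arXiv:1905.05136.

[L] S. Lee, *Linear and bilinear estimates for oscillatory integral operators related to restriction to hypersurfaces*, J. Funct. Anal. 241 (2006).

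[MT] G. Mockenhaupt and T. Tao, *Restriction and Kakeya phenomena for finite fields*, Duke Math. J. 121 (2004).

[S88] C. D. Sogge, *Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds*, J. Funct. Anal. 77 (1988).

[S14] C. D. Sogge, *Hangzhou Lectures on Eigenfunctions of the Laplacian*, Ann. of Math. Studies 188, Princeton University Press, 2014.

[S16] C. D. Sogge, *Localized $L^p$-estimates of eigenfunctions: a note on an article of Hezari and Rivière*, Adv. Math. 289 (2016).

[S17] C. D. Sogge, *Improved critical eigenfunction estimates on manifolds of nonpositive curvature*, Math. Res. Lett. 24 (2017).

[SZ] C. D. Sogge and S. Zelditch, *On eigenfunction restriction estimates and $L^4$-bounds for compact surfaces with nonpositive curvature*, in Advances in Analysis: The Legacy of Elias M. Stein, Princeton University Press, 2014.

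[W] T. Wolff, *An improved bound for Kakeya type maximal functions*, Rev. Mat. Iberoamericana 11 (1995).

[Z] C. Zhang, *Sharp logarithmic improvements for spectral projections*, arXiv:2612.01971.
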